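\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[totalwidth=450pt, totalheight=717pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spec}{spec}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\de}{\mathrm d}
\newcommand{\Err}{\mathrm O}
\newcommand{\err}{\mathrm o}
\newcommand{\qf}[1]{\mathfrak{#1}}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\Lsqr}{\mathsf L_2}
\newcommand{\Sob}{\mathsf H^1}
\newcommand{\Gr}{\mathsf G}
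\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Vertex couplings and escaping eigenvalues]{Approximation of quantum graph vertex couplings on thin branched manifolds with the least number of escaping eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When Schr\"odinger operators on thin branched manifolds approximate a vertex coupling in the norm resolvent sense, some of their eigenvalues may escape to $-\infty$. We ask how many have to. With a magnetic field, every self-adjoint coupling can be approximated with none. Without a field, in dimension at least three, none is needed if the limiting semigroup preserves positivity, and exactly one for any other real coupling. On a planar star with $n$ edges none is needed if and only if the coupling satisfies a total positivity condition, and the worst couplings need exactly $n-1$ (one if $n=3$). We also extend the $\delta'_{\mathrm s}$-approximation of Exner and Post from the range $\alpha<1/13$ to the optimal range $\alpha<1/2$, with the exact order of the error.
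\end{abstract}

\maketitle

%----------------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------------

A vertex of degree $n$ in a quantum graph admits an $n^2$-parameter family of self-adjoint couplings, see~\cite{BK}. The usual way to give these parameters a physical meaning is to replace the graph by a network of tubes of radius $\eps$ and to let $\eps\to0$. For Dirichlet tubes the limit is governed by the scattering properties of the junction~\cite{MV,Gr}. For Neumann tubes, which we consider here, the Laplacian leads to the Kirchhoff coupling~\cite{RS,KZ,EP05,Po}.

Exner and Post~\cite{EP09} obtained further couplings by adding scaled potentials. Building on~\cite{CE}, they approximated the $\delta'_{\mathrm s}$-coupling of strength $\beta$ using wells at a distance $\eps^\alpha$ from the junction, where $0<\alpha<1/13$. They also conjectured that all real (time-reversal invariant) couplings can be reached. In~\cite{EP13} they proved this and more: with magnetic potentials and a local change of topology, following~\cite{CET}, every self-adjoint coupling is a norm resolvent limit. For approximations by scaled potentials on the line and on graphs see~\cite{ENZ,EM}.

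Norm resolvent convergence, however, does not see eigenvalues which escape to $-\infty$. If there are any, the graph model describes neither the ground state nor the heat semigroup of the network. It was observed in~\cite{EP09} that this happens in the $\delta'_{\mathrm s}$-approximation for $\beta\ge0$, and the case $\beta<0$ was left open. Our aim is to find approximations with as few escaping eigenvalues as possible, on a manifold whose shape is given in advance.

We begin with the operators of~\cite{EP09} themselves. They converge for all $\alpha<1/2$, with an error of the exact order $\eps^{\alpha/2}+\eps^{1-2\alpha}$, and they do not converge for $\alpha>1/2$. In the convergent range no eigenvalue escapes if $\beta<0$, and exactly one does if $\beta\ge0$, cf.\ Theorem~\ref{thm:delta}.

Our main results, Theorems~\ref{thm:magnetic} and~\ref{thm:main}, concern arbitrary couplings. If magnetic fields are allowed, then every self-adjoint coupling is a limit of operators which are \emph{uniformly bounded from below}. For a real coupling $H$, let $\nu(H)$ be the least number of escaping eigenvalues in an approximation without magnetic potentials. If the manifold has dimension at least three, then
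\[
 \nu(H)=\begin{cases}0&\text{if $\e^{-tH}$ preserves positivity,}\\ 1&\text{otherwise.}\end{cases}
\]
On a planar star, $\nu(H)=0$ holds if and only if the circular minors of the Green matrix of the vertex are non-negative, and
\[
 \max_H\nu(H)=n-1\quad(n\ne3),\qquad\max_H\nu(H)=1\quad(n=3).
\]
The lower bound $n-1$ for $n\ge4$ uses the multiplicity bound on the sphere from the recent preprint of Chen, Long and Zhang~\cite{CLZ}. Nothing else depends on that work. In particular, we prove directly that each of the values $0,1,\dots,\lfloor n/2\rfloor$ occurs.

The method is to draw a finite network inside the junction. Transplanting discrete operators to manifolds, and retaining a multiplicity by a fixed point argument, are ideas of Colin de Verdi\`ere~\cite{CdV86,CdV88}. We use the description of planar resistor networks from~\cite{CIM,CGV}, and the sign argument in Lemma~\ref{lem:zero} is a variant of the alternation argument of~\cite{IM}. It is known that arbitrary symmetric response matrices can be realised by planar networks with conductances of both signs~\cite{MS}, and by quantum graphs~\cite{Fr}. What we need in addition is the least possible Morse index. In the plane we obtain it by cancelling one network against the dual of another.

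The paper is organised as follows. Section~\ref{sec:model} introduces the models and reduces the convergence problem to one about matrices. Section~\ref{sec:delta} treats the $\delta'_{\mathrm s}$-coupling. Section~\ref{sec:general} contains the constructions for general couplings, and Section~\ref{sec:lower} the matching lower bounds. As in~\cite[Sec.~4]{EP09}, we work with a star graph with unit edge lengths and unit cross-section volumes.

%----------------------------------------------------------------------
\section{The graph and manifold models}\label{sec:model}
%----------------------------------------------------------------------

We write $M[\xi]:=\ip\xi{M\xi}$, and $\ind M$ for the number of negative eigenvalues of $M$. The letters $c,C$ denote positive constants independent of $\eps$, which is always assumed to be small.

\subsection{Graph model}
Let $G$ be the star with $n\ge2$ edges $e=1,\dots,n$, each identified with $(0,1)$, the vertex being at $s=0$. A self-adjoint coupling is given by a subspace $\ms G\subset\C^n$ and a Hermitian operator $\Lambda$ on $\ms G$, see~\cite[Sec.~1.4]{BK}. We identify it with the operator $H$ of the form
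\[
 \qf h(f)=\|f'\|^2+\Lambda[f(0)],\qquad f\in\Sob(0,1)^n,\quad f(0)\in\ms G.
\]
The coupling is \emph{real} if $H$ commutes with complex conjugation. If $\ms G=\C^n$, we speak of the \emph{Robin coupling} $\Lambda$. Let $P_{\ms G}$ be the orthogonal projection onto $\ms G$, and for $z=-k^2$ put
\[
 \Gamma(t):=(\Lambda+t)^{-1}P_{\ms G},\qquad m(z):=k\tanh k,\qquad (S(z)\xi)(s):=\frac{\cosh k(1-s)}{\cosh k}\,\xi.
\]
If $H_{\mathrm D}$ denotes the decoupled operator with $\ms G=\{0\}$, then
\begin{equation}\label{eq:krein}
 (H-z)^{-1}=(H_{\mathrm D}-z)^{-1}+S(z)\Gamma(m(z))S(\bar z)^*.
\end{equation}
We abbreviate $m:=m(\im)$ and note that $\operatorname{Im}m=-\|S(\im)\|^2\ne0$.

We call $H$ \emph{positivity preserving} if $\e^{-tH}$ has this property for all $t>0$. By~\eqref{eq:krein}, this means that $\Gamma(t)$ has non-negative entries for all large $t$. A \emph{circular minor} of an $n\times n$ matrix $B$ is a determinant $\det(B_{p_iq_j})_{i,j=1}^r$, where $p_1,\dots,p_r,q_r,\dots,q_1$ are distinct indices in cyclic order. Such minors do not involve the diagonal of $B$. We call $H$ \emph{circularly positive} if all circular minors of $\Gamma(t)$ are non-negative for all large $t$. For $n\ge4$ this is the stronger condition, as the example of two lines crossing without interaction shows.

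\subsection{Manifold model}
Let $d\ge2$, and let $Y_1,\dots,Y_n$ be compact connected Riemannian manifolds of dimension $d-1$ and volume one, with smooth or empty boundary. The junction $X_v$ is a compact connected Lipschitz domain in a smooth Riemannian $d$-manifold. Its boundary contains disjoint copies of the $Y_e$, the \emph{ports}, each with a product collar. We speak of a \emph{planar star} if $d=2$ and $X_v$ is homeomorphic to a disc. The ports are then numbered in cyclic order.

The manifold $X_\eps$ consists of the scaled junction $\eps X_v$ with the cylinders $(-\ell,1)\times\eps Y_e$ attached to the ports. Here $\ell=\ell_\eps\ge0$ tends to zero. We allow $\ell>0$ only to include the model of~\cite{EP09}; the constructions of Section~\ref{sec:general} have $\ell=0$. We call $(0,1)\times\eps Y_e$ the \emph{outer cylinders} and $\{1\}\times\eps Y_e$ the \emph{free ends}.

All integrals over $X_\eps$ are divided by $\eps^{d-1}$. Then we get an isometry $J\colon\Lsqr(G)\to\Lsqr(X_\eps)$ by setting $Jf:=f_e(s)$ on the outer cylinders and $Jf:=0$ elsewhere. The operator $H_\eps$ is defined by the form
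\[
 \qf h_\eps(u)=\int_{X_\eps}\bigl(|\de u+\im A_\eps u|^2+Q_\eps|u|^2\bigr),\qquad u\in\Sob(X_\eps),
\]
where the one-form $A_\eps$ and the function $Q_\eps$ are real, bounded for each $\eps$, and zero on the outer cylinders. We call $H_\eps$ \emph{scalar} if $A_\eps=0$. The family $H_\eps$ \emph{approximates} $H$ if
\begin{equation}\label{eq:conv}
 D_\eps:=\bigl\|(H_\eps-\im)^{-1}-J(H-\im)^{-1}J^*\bigr\|\to0\qquad\text{as }\eps\to0.
\end{equation}
By the Stone--Weierstrass theorem we then have $\|\phi(H_\eps)-J\phi(H)J^*\|\to0$ for every continuous $\phi$ vanishing at infinity.

Fix $\lambda<\inf\spec H$. It follows that the resolvents at $\lambda$ converge, and that the eigenvalues of $H_\eps$ above $\lambda$ converge to those of $H$, together with the spectral projections. The remaining eigenvalues tend to $-\infty$, and we denote their number by $N(H_\eps,\lambda)$. We say that \emph{at most $\nu$ eigenvalues escape} if $N(H_\eps,\lambda)\le\nu$ for all small $\eps$. This does not depend on the choice of $\lambda$.

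Scalar operators can approximate only real couplings. For real $H$ we let $\nu(H)$ be the least $\nu$ such that some scalar family approximates $H$ with at most $\nu$ escaping eigenvalues.

\subsection{Reduction to a matrix}
Write $u=Jf+w$ with $J^*w=0$. Let $\gamma w\in\C^n$ be the vector of the cross-section means of $w$ at $s=0$, taken from the side of the junction. For $u\in\Sob(X_\eps)$ we have
\[
 f(0)=\gamma w\qquad\text{and}\qquad\qf h_\eps(u)=\|f'\|^2+\qf c_\eps(w),
\]
where $\qf c_\eps$ is given by the same integral as $\qf h_\eps$, taken separately on both sides of $s=0$. Let $K_\eps$ be the operator in $\ker J^*$ associated with the restriction of $\qf c_\eps$ to $\ker\gamma$. If $K_\eps$ is invertible, then for each $\xi\in\C^n$ there is a unique $w=E_\eps\xi$ which has $\gamma w=\xi$ and is $\qf c_\eps$-orthogonal to $\ker\gamma$. We define a Hermitian matrix by $\Lambda_\eps[\xi]:=\qf c_\eps(E_\eps\xi)$.

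\begin{lemma}\label{lem:red}
Assume that $\eta_\eps:=\|K_\eps^{-1}\|+\|E_\eps\|^2\to0$, and put $\delta_\eps:=\|(\Lambda_\eps+m)^{-1}-\Gamma(m)\|$. Then
\begin{equation}\label{eq:two.sided}
 c\bigl(\delta_\eps+\|E_\eps(\Lambda_\eps+m)^{-1}\|\bigr)-C\eta_\eps\le D_\eps\le C(\delta_\eps+\eta_\eps^{1/2}).
\end{equation}
Moreover, for fixed $\lambda<0$,
\begin{equation}\label{eq:count}
 N(H_\eps,\lambda)=\ind K_\eps+\ind\bigl(\Lambda_\eps+m(\lambda)+\Err(\eta_\eps)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\{\pm\im,\lambda\}$ put
\[
 E_\eps(z):=E_\eps+z(K_\eps-z)^{-1}E_\eps,\quad\Lambda_\eps(z):=\Lambda_\eps-zE_\eps^*E_\eps(z),\quad T(z):=JS(z)+E_\eps(z).
\]
The range of $T(z)$ is a complement to the subspace $f(0)=\gamma w=0$ of the form domain. We have $(\qf h_\eps-z)(u,T(z)\xi)=0$ for $u$ in this subspace, and
\[
 (\qf h_\eps-z)\bigl(T(\bar z)\xi',T(z)\xi\bigr)=\ip{\xi'}{(\Lambda_\eps(z)+m(z))\xi}.
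\]
Since $\Lambda_\eps(z)=\Lambda_\eps+\Err(\eta_\eps)$ and $H_{\mathrm D}>0$, the case $z=\lambda$ gives~\eqref{eq:count}. For $z=\im$ we get
\[
 (H_\eps-\im)^{-1}=\bigl((H_{\mathrm D}-\im)^{-1}\oplus(K_\eps-\im)^{-1}\bigr)+T(\im)(\Lambda_\eps(\im)+m)^{-1}T(-\im)^*.
\]
As $\|(\Lambda_\eps+m)^{-1}\|\le|\operatorname{Im}m|^{-1}$, we may replace $\Lambda_\eps(\im)$ by $\Lambda_\eps$ and $E_\eps(\pm\im)$ by $E_\eps$, with an error $\Err(\eta_\eps)$. Now compare the four blocks with~\eqref{eq:krein}. Since $S(\pm\im)$ are non-zero multiples of isometries, \eqref{eq:two.sided} follows.
\end{proof}

\begin{lemma}\label{lem:diag}
Let $\Lambda_j$ be Hermitian $n\times n$ matrices, uniformly bounded from below, with $(\Lambda_j+m)^{-1}\to\Gamma(m)$. If each Robin coupling $\Lambda_j$ is approximated with at most $\nu$ escaping eigenvalues, then so is $H$, by operators taken from the same families.
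\end{lemma}

\begin{proof}
By~\eqref{eq:krein} the Robin operators converge to $H$ in the norm resolvent sense. Fix $\lambda$ below their spectra and below $\spec H$. Choose $\eps_j\downarrow0$ such that for $\eps\le\eps_j$ the $j$-th family has error at most $1/j$ and at most $\nu$ eigenvalues below $\lambda$. Use this family for $\eps_{j+1}<\eps\le\eps_j$.
\end{proof}

For any $H$ the lemma can be applied, as $t\to\infty$, to the matrices
\begin{equation}\label{eq:yosida}
 \Lambda^{(t)}:=t-t^2\Gamma(t)=t\Lambda(\Lambda+t)^{-1}\oplus t\qquad\text{on }\ms G\oplus\ms G^\perp.
\end{equation}
They are real if $H$ is real.

%----------------------------------------------------------------------
\section{Approximation of the $\delta'_{\mathrm s}$-coupling}\label{sec:delta}
%----------------------------------------------------------------------

Let $\Pi$ be the projection onto the span of $\mathbf1=(1,\dots,1)$. The $\delta'_{\mathrm s}$-coupling $H^\beta$ is the Robin coupling $(n/\beta)\Pi$ if $\beta\ne0$. For $\beta=0$ it is given by $\ms G=\mathbf1^\perp$ and $\Lambda=0$. Fix $\alpha\in(0,1)$ and put
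\[
 a:=\eps^\alpha,\qquad\ell:=a+\eps,\qquad\sigma:=\eps/a^2,\qquad\tau:=-\beta\sigma/\vol X_v.
\]
On the inner part of each cylinder we use the coordinate $r=s+\ell\in(0,\ell)$. The operator $H^\beta_\eps$ of~\cite{EP09} is the scalar operator with $Q_\eps=\tau\eps^{-2}$ on the junction, $Q_\eps=-(a\eps)^{-1}$ for $a<r<\ell$, and $Q_\eps=0$ elsewhere.\footnote{The identification operator in~\cite{EP09} also uses the inner parts of the cylinders. This changes $J(H^\beta-\im)^{-1}J^*$ by $\Err(a^{1/2})$ and does not affect the question of convergence.}

\begin{lemma}\label{lem:delta}
Assume that $\alpha<1/2$ or $\beta\le0$. Then $\eta_\eps=\Err(a)$ and $\|E_\eps\xi\|^2\ge ca|\xi|^2$. The index of $K_\eps$ is one for $\beta>0$ and zero otherwise. Moreover:
\begin{enumerate}
\item If $\alpha<1/2$, then $\Lambda_\eps$ has an eigenvector $n^{-1/2}\mathbf1+\Err(\sigma)$ with eigenvalue $n/\beta+\Err(\sigma+a)$ for $\beta\ne0$, and $-a^{-1}(1+\err(1))$ for $\beta=0$. Its other eigenvalues lie in $[-C\sigma,-c\sigma]$.
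\item If $\beta\le0$, then $\Lambda_\eps\le-\sigma/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $w$ into its cross-section means $g\in\Sob(0,\ell)^n$ and a remainder $v$, which we view on the manifold dilated by $1/\eps$. The means of $v$ over the ports equal $g(0)$, and
\[
 \qf c_\eps(w)=\int_0^\ell|g'|^2-\frac1{a\eps}\int_a^\ell|g|^2+\frac1\eps\bigl(\|\de v\|^2+\tau\|v\|_{X_v}^2\bigr),\qquad\|w\|^2=\|g\|^2+\eps\|v\|^2.
\]
The Poincar\'e inequalities on $X_v$ and $Y_e$ give
\begin{equation}\label{eq:poincare}
 \|v\|^2\le C\bigl(\|\de v\|^2+|g(0)|^2\bigr).
\end{equation}

Let $g(\ell)=0$. Then $\int_a^\ell|g|^2\le\eps^2\|g'\|^2$, $\|g\|^2\le\ell^2\|g'\|^2$ and $|g(0)|^2\le\ell\|g'\|^2$. Hence $K_\eps\ge ca^{-2}$ if $\beta\le0$. If $\beta>0$ and $\alpha<1/2$, then $\tau\to0$, and the same bound holds on the hyperplane $\int_{X_v}v=0$. On the other hand, the test function with $v=1$ on $X_v$, $v=0$ elsewhere, and $g=(1-r/a)_+\mathbf1$ has $\qf c_\eps(w)=n/a-\beta/a^2$ and $\|w\|^2\le Ca$. So in this case $K_\eps$ has exactly one negative eigenvalue, and it lies below $-ca^{-3}$. In both cases $\|K_\eps^{-1}\|=\Err(a^2)$.

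Let $B(\tau)[\xi]$ be the minimum of $\|\de v\|^2+\tau\|v\|^2_{X_v}$ over all $v$ with port means $\xi$. The kernel of $B(0)$ is $\C\mathbf1$. Its other eigenvalues lie in $[c,C]$: the lower bound follows from the Poincar\'e and trace inequalities on $X_v$, the upper one from test functions constant on the ports. By~\eqref{eq:poincare} we have $B(\tau)=B(0)+\tau B'(0)+\Err(\tau^2)$ for small $\tau$, uniformly in $\eps$, where $B'(0)$ is bounded and $B'(0)[\mathbf1]=\vol X_v$. Thus for $\alpha<1/2$ the matrix $B(\tau)$ has an eigenvector $n^{-1/2}\mathbf1+\Err(\sigma)$ with eigenvalue
\[
 \mu_0=-\frac{\beta\sigma}n\bigl(1+\Err(\sigma)\bigr),
\]
and its other eigenvalues lie in $[c,C]$. For $\beta\le0$ and any $\alpha$ we have $B(\tau)\ge0$.

Let $B(\tau)\xi=\mu\xi$ and $|\xi|=1$. For $w=E_\eps\xi$ we have $g=\phi\xi$, where $\phi(\ell)=1$ and $\phi$ is proportional to $\eps+\mu r$ on $(0,a)$. In the well, $\phi''=-\omega^2\phi$ with $\omega:=(a\eps)^{-1/2}$. The number
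\[
 y:=\frac{\phi'(a)}{\phi(a)}=\frac\mu{\eps+\mu a}=\frac1a-\frac\sigma{\mu+a\sigma}
\]
lies in $[0,2/a]$ in all our cases. Hence $\phi(a)\to1$ and $|\phi|\le2$, so that $ca\le\|\phi\|^2\le Ca$. By~\eqref{eq:poincare} we also have $\eps\|v\|^2\le C\eps(1+|\mu|)\phi(0)^2\le C\eps$, because $\phi(0)=\eps\phi(a)/(\eps+\mu a)$. The functions $g$ belonging to orthogonal eigenvectors are orthogonal, so the claims about $E_\eps$ follow.

Finally, $\xi$ is an eigenvector of $\Lambda_\eps$ with the eigenvalue
\[
 \phi'(\ell)=\frac{y-\omega\tan\omega\eps}{1+y\omega^{-1}\tan\omega\eps}
 =-\Bigl(\frac\sigma{\mu+a\sigma}+\frac\sigma3\bigl(1+\Err(\eps/a)\bigr)\Bigr)\bigl(1+\Err(\eps/a)\bigr).
\]
Inserting the values of $\mu$ and using $\eps/a=a\sigma$, we obtain (1) and (2).
\end{proof}

\begin{theorem}\label{thm:delta}
Let $\beta\in\R$ and $0<\alpha<1/2$. Then
\[
 c\bigl(\eps^{\alpha/2}+\eps^{1-2\alpha}\bigr)\le\bigl\|(H^\beta_\eps-\im)^{-1}-J(H^\beta-\im)^{-1}J^*\bigr\|\le C\bigl(\eps^{\alpha/2}+\eps^{1-2\alpha}\bigr).
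\]
For $\beta<0$ the operators $H^\beta_\eps$ are uniformly bounded from below, and for $\beta\ge0$ exactly one eigenvalue escapes. If $1/2<\alpha<1$, or if $\alpha=1/2$ and $\beta\le0$, then $H^\beta_\eps$ does not approximate $H^\beta$.
\end{theorem}

\begin{proof}
The matrix $(\Lambda_\eps+m)^{-1}$ is normal, and $1/m$ is an eigenvalue of $\Gamma(m)$. Hence $\delta_\eps$ is at least the distance from $1/m$ to the spectrum of $(\Lambda_\eps+m)^{-1}$.

For $\alpha<1/2$, Lemma~\ref{lem:delta} therefore gives $c\sigma\le\delta_\eps\le C(\sigma+a)$, as well as $\|E_\eps(\Lambda_\eps+m)^{-1}\|\ge ca^{1/2}$. The two-sided estimate follows from~\eqref{eq:two.sided}. The number of escaping eigenvalues follows from~\eqref{eq:count} with $\lambda$ large and negative.

For $\alpha\ge1/2$ and $\beta\le0$ we have $\Lambda_\eps\le-1/4$, so $\delta_\eps\ge c$ and $D_\eps\not\to0$. For $\alpha>1/2$ and $\beta>0$ we have $\tau\to-\infty$. Test functions supported in the junction then show that $N(H^\beta_\eps,\lambda)\to\infty$ for every $\lambda$. The eigenvalues depend continuously on $\eps$, so every $\lambda$ is an eigenvalue of $H_\eps^\beta$ for some arbitrarily small $\eps$. This excludes~\eqref{eq:conv}.
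\end{proof}

The theorem sharpens~\cite[Thm.~4.7]{EP09} and confirms the expectation in~\cite[Rem.~4.6]{EP09}. The best choice is $\alpha=2/5$, with an error of order $\eps^{1/5}$.

%----------------------------------------------------------------------
\section{Approximation of general couplings}\label{sec:general}
%----------------------------------------------------------------------

A \emph{network} is a Hermitian matrix $M$ indexed by a finite set of nodes, which consists of the \emph{terminals} $1,\dots,n$ and a possibly empty set $I$ of interior nodes, such that the block $M_{II}$ is invertible. Its \emph{index} is $\ind M_{II}$. Its \emph{response} is the Schur complement of $M_{II}$, an $n\times n$ matrix. Distinct nodes $x,y$ are joined by a \emph{link} if $M_{xy}\ne0$. The network is \emph{scalar} if $M_{xy}<0$ for all links. It is \emph{planar} if it can be drawn in a disc without crossings, with the terminals on the boundary in cyclic order. We can add any real diagonal matrix to the response without affecting the index or these two properties.

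\subsection{Lifting a network to the manifold}\label{sec:lift}
Let $\Sigma$ be the junction $X_v$ or, in Section~\ref{sec:lower}, a two-sphere. Let $U_x\subset\Sigma$ be finitely many disjoint closed \emph{islands}, each of which is a collar of a port, or a ball or rectangle in the interior. Put $\qf s(g):=\sum_x\int_{U_x}|\de g|^2$. Let $\ms C\subset\Sob(\Sigma)$ be the space of functions which are constant on each island. The subspace $\ms C_0$ of functions constant in a neighbourhood of each island is dense in $\ms C$.

\begin{lemma}\label{lem:contrast}
Let $\qf a$ be a bounded Hermitian form on $\Sob(\Sigma)$ and $\zeta\colon\Sob(\Sigma)\to\C^N$ a bounded linear map with $\zeta(\ms C)=\C^N$. Assume that $\qf a+t(\qf s+|\zeta|^2)\ge0$ for some $t$. Let $\qf r_\delta\ge\delta^{-1}\qf s$ be forms such that $\qf r_\delta(g)\to0$ as $\delta\to0$ for each $g\in\ms C_0$. Then for each $z\in\C^N$
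\[
 \lim_{\delta\to0}\ \inf_{\zeta g=z}\bigl(\qf a(g)+\qf r_\delta(g)\bigr)=\inf_{g\in\ms C,\ \zeta g=z}\qf a(g).
\]
\end{lemma}

\begin{proof}
The density of $\ms C_0$ persists under finitely many linear constraints, which gives the bound on the upper limit. Conversely, almost minimising functions $g_\delta$ satisfy $(\delta^{-1}-t)\qf s(g_\delta)=\Err(1)$. By the Poincar\'e inequality on the islands and Sobolev extension, there are $g'_\delta\in\ms C$ with $\|g_\delta-g'_\delta\|_{\Sob}\to0$. After a correction in a fixed finite-dimensional subspace of $\ms C$ we have $\zeta g'_\delta=z$. The square root of $\qf a+t(\qf s+|\zeta|^2)$ is a continuous seminorm which is bounded along $g_\delta$. Hence $\qf a(g'_\delta)=\qf a(g_\delta)+\err(1)$, which gives the bound on the lower limit.
\end{proof}

Suppose that a network is drawn in $\Sigma$. This means that each node $x$ is represented by an island $U_x$, and each link $xy$ by a closed arc from $U_x$ to $U_y$ in the interior of $\Sigma$. The arcs are disjoint and avoid the other islands. Choose smooth functions $\chi_{xy}\ge0$, positive on the respective arcs and supported in small disjoint neighbourhoods of them. By the Poincar\'e inequality near the arc, the number
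\[
 \inf\Bigl\{\int\chi_{xy}|\de g|^2\ :\ g=0\text{ on }U_x,\ g=1\text{ on }U_y\Bigr\}
\]
is positive, and we normalise it to be one. Put $\chi:=\sum_{xy}|M_{xy}|\chi_{xy}$, each link being counted once.

Write $M_{xy}=-|M_{xy}|\e^{\im\theta_{xy}}$, and choose a smooth real function $\vartheta_{xy}$ equal to $0$ near $U_x$ and to $\theta_{xy}$ near $U_y$. By cutting off, we get a smooth real one-form $A$ which equals $\de\vartheta_{xy}$ on the support of $\chi_{xy}$ and vanishes near the islands. For a scalar network we take $A=0$. With $\de_A:=\de+\im A$ we have $|\de_Ag|=|\de(\e^{\im\vartheta_{xy}}g)|$ on the support of $\chi_{xy}$. The links can be minimised independently, so
\begin{equation}\label{eq:links}
 \inf_{g|_{U_x}=\xi_x\ \forall x}\int\chi|\de_Ag|^2=\sum_{xy}|M_{xy}|\,|\xi_x-\e^{\im\theta_{xy}}\xi_y|^2=M[\xi]-\sum_x\varkappa_x|\xi_x|^2,
\end{equation}
where $\varkappa_x:=M_{xx}-\sum_{y\ne x}|M_{xy}|$. Let $W:=\sum_x\varkappa_x\omega_x$, with smooth $\omega_x\ge0$ of integral one supported inside $U_x$. Finally, let $0\le\psi_\delta\le1$ be smooth, equal to one on the islands and supported within distance $\delta$ of them. Near a collar island we let it depend only on the longitudinal coordinate.

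\begin{proposition}\label{prp:lift}
Let $M$ be a network with response $\Lambda$ and index $\nu$, and assume that $d\ge3$ or that $M$ is planar. Then the Robin coupling $\Lambda$ is approximated, with $\ell=0$ and smooth potentials supported in the junction, in such a way that exactly $\nu$ eigenvalues escape. If $M$ is scalar, then so is $H_\eps$.
\end{proposition}

For a surface other than a planar star, the edges are understood to be numbered in the cyclic order fixed in the proof.

\begin{proof}
We represent the terminals by short collars of the ports. Their complement in $X_v$ is connected, so for $d\ge3$ every network can be drawn. For $d=2$ we join the collars by an embedded star. A thin neighbourhood of it is a disc meeting the collars in some cyclic order, which for a planar star is the given one up to orientation. We draw the network in this disc.

Put
\[
 \rho:=\psi_\eps+\eps\chi+\eps^2(1-\psi_\eps),\qquad A_\eps:=A,\qquad Q_\eps:=\frac1{\eps^2}\Bigl(\frac{\operatorname{div}\operatorname{grad}\sqrt\rho}{\sqrt\rho}+\frac{\eps W}\rho\Bigr),
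\]
with the derivatives taken in the unscaled metric. The function $\rho$ equals one near the ports and has zero normal derivative on $\partial X_v$. Write $w=\sqrt\rho\,g$ on $X_v$, and let $v$ be the restriction of $w$ to the cylinders, dilated by $1/\eps$. Integration by parts gives
\[
 \qf c_\eps(w)=\qf b(w)+\int_{X_v}W|g|^2,\qquad\qf b(w):=\frac1\eps\Bigl(\int_{X_v}\rho|\de_Ag|^2+\|\de v\|^2\Bigr),
\]
while $\|w\|^2=\eps\bigl(\int\rho|g|^2+\|v\|^2\bigr)$. Let $\xi_x$ be the mean of $g$ over the port if $x$ is a terminal, and over $U_x$ otherwise. Since $\qf s(g)\le\eps\qf b(w)$, the Poincar\'e inequality on the islands yields
\begin{equation}\label{eq:W}
 \int W|g|^2=\sum_x\varkappa_x|\xi_x|^2+\Err(\eps^{1/2})\bigl(\qf b(w)+|\xi|^2\bigr).
\end{equation}

Next, the diamagnetic and Poincar\'e inequalities give $\|g\|^2_{\Sob}\le C(\|\de_Ag\|^2+|\xi|^2)$. As $\rho\ge\eps^2$, we get $\eps\|g\|^2_{\Sob}\le C(\qf b(w)+|\xi|^2)$. By the trace inequality, the integral of $|g|^2$ over the layers of width $\eps$ around the islands is at most $C\eps\|g\|^2_{\Sob}$. Outside the islands and these layers we have $\rho\le C\eps$. Together with $\|v\|\le C\|\de v\|$ this shows that
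\begin{equation}\label{eq:mass}
 \|w\|^2\le C\eps\bigl(\qf b(w)+|\xi|^2\bigr).
\end{equation}

Decompose $w=w_\xi+w'$, where $w_\xi$ minimises $\qf b$ for given $\xi$. Then $\qf b(w)=\qf b(w_\xi)+\qf b(w')$. Apply Lemma~\ref{lem:contrast} with $\delta=\eps$, $\zeta g=\xi$ and $\qf a(g)=\int\chi|\de_Ag|^2$. The form $\qf r_\eps$ is the rest of $\qf b$, minimised over $v$; note that $v=0$ is admissible for $g\in\ms C_0$. It follows that $\qf b(w_\xi)$ converges to the right-hand side of~\eqref{eq:links}.

By~\eqref{eq:W}, the form $\qf c_\eps$ is thus represented, with respect to the Hilbert norm $(|\xi|^2+\qf b(w'))^{1/2}$, by an operator which differs from $M\oplus1$ by $\err(1)$ in norm. On $\ker\gamma$ it is represented by $M_{II}\oplus1+\err(1)$, which has index $\nu$ and a uniformly bounded inverse. Therefore $\ind K_\eps=\nu$ and $\Lambda_\eps\to\Lambda$, and~\eqref{eq:mass} gives $\eta_\eps=\Err(\eps)$. Lemma~\ref{lem:red} completes the proof.
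\end{proof}

\subsection{Magnetic operators}
To remove crossings we use the familiar device of exchanging two signals by three additions.

\begin{lemma}\label{lem:cross}
Every Hermitian matrix $\Lambda$ is a limit of responses of planar networks of index zero.
\end{lemma}

\begin{proof}
For each pair $i<j$ draw an arc in the disc from terminal $i$ to terminal $j$, in general position. At each crossing put nodes $x,y$ on the two incoming branches, nodes $x',y'$ on their continuations, and a node $o$ in the middle. Associate with the crossing the form
\[
 |\xi_o-\xi_x-\xi_y|^2+|\xi_o-\xi_{x'}-\xi_y|^2+|\xi_o-\xi_x-\xi_{y'}|^2.
\]
Its links belong to the wheel with centre $o$ and rim $x,y,x',y'$, so they do not cross. For every remaining piece of an arc between consecutive nodes $x,y$, except the last piece of each arc, take the form $|\xi_x-\xi_y|^2$.

Let $M_1\ge0$ be the sum of all these forms. It vanishes exactly when every node on an arc, other than its endpoint and the centres, carries the value of the initial terminal, and $\xi_o=\xi_x+\xi_y$ at each crossing. In particular, its interior block is positive definite. Let $x(i,j)$ be the last node before $j$ on the arc from $i$ to $j$, and put
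\[
 M_0[\xi]:=\sum_i\Lambda_{ii}|\xi_i|^2+2\operatorname{Re}\sum_{i<j}\bar\xi_{x(i,j)}\Lambda_{ij}\xi_j.
\]
On $\ker M_1$ this form equals $\Lambda$. Hence for large $t$ the network $tM_1+M_0$ is planar, has index zero, and has response $\Lambda+\Err(1/t)$.
\end{proof}

We arrive at our first main result.

\begin{theorem}\label{thm:magnetic}
Let $X_v$ be any junction of dimension $d\ge2$ and $H$ any self-adjoint coupling. There are smooth potentials $A_\eps,Q_\eps$ supported in the junction such that the operators $H_\eps$ approximate $H$ and are uniformly bounded from below. In particular, for every $k$ the $k$-th eigenvalue of $H_\eps$ converges to the $k$-th eigenvalue of $H$, and $\|\e^{-tH_\eps}-J\e^{-tH}J^*\|\to0$ for all $t>0$.
\end{theorem}

\begin{proof}
For Robin couplings combine Lemma~\ref{lem:cross}, Proposition~\ref{prp:lift} and Lemma~\ref{lem:diag}. For general $H$ apply Lemma~\ref{lem:diag} once more, to the matrices~\eqref{eq:yosida}. The last assertions follow from the remarks after~\eqref{eq:conv}.
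\end{proof}

\subsection{Scalar operators}
In this subsection all matrices and variables are real.

\begin{lemma}\label{lem:sign}
\begin{enumerate}
\item Every symmetric matrix $\Lambda$ is the response of a scalar network of index one, which is planar if $n\le3$.
\item If a planar network of index zero has exactly $j$ links with $M_{xy}>0$, then its response is also that of a scalar planar network of index $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) take one interior node $o$ and the form $\Lambda[\xi]-t(\xi_o+\xi_1+\dots+\xi_n)^2$ with $t$ large. For (2), put a new node $o$ on each such link and subtract $M_{xy}(\xi_o+\xi_x+\xi_y)^2$. This replaces the link by two links with negative entries, adds one to the index, and preserves the response.
\end{proof}

A \emph{resistor network} is a network of the form $M[\xi]=\sum_{xy}c_{xy}(\xi_x-\xi_y)^2$ with $c_{xy}>0$. It is scalar and has index zero. We quote the following result from~\cite{CIM}, see also~\cite{CGV}.

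\begin{theorem}[Curtis, Ingerman, Morrow]\label{thm:cim}
A symmetric matrix $\Omega$ with zero row sums is the response of a planar resistor network if and only if all circular minors of $-\Omega$ are non-negative. For each $n$ there are such networks for which all these minors are positive.
\end{theorem}

Let $\ms O_n$ be the set of all symmetric $n\times n$ matrices $\Omega$ for which the circular minors of $-\Omega$ are positive. It is a non-empty open cone, invariant under the addition of diagonal matrices. Each of its elements is the response of a scalar planar network of index zero.

\begin{lemma}\label{lem:dual}
If $\Omega\in\ms O_n$, then $-\Omega$ is the response of a scalar planar network of index $n-1$.
\end{lemma}

\begin{proof}
We may assume that the row sums vanish. Then $\Omega$ is the response of a planar resistor network, which is connected because $\Omega$ has no zero off-diagonal entry. Draw its links in the open disc, and let $F_e$ be the face adjacent to the boundary arc between the terminals $e$ and $e+1$, with indices modulo $n$. These $n$ faces are distinct.

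Let $u$ be a function on the nodes and $v$ a function on the faces. For an oriented link $b$, let $\partial_bu$ be the difference of $u$ along $b$, and $\partial_bv$ the difference of $v$ across $b$. The differences of $v$ telescope around each node. With the appropriate orientation convention we therefore have
\[
 \sum_b\partial_bu\,\partial_bv=\sum_{e=1}^nu_e\bigl(v_{F_e}-v_{F_{e-1}}\bigr).
\]
Let $u$ be the harmonic extension of $\xi\in\R^n$, so that $\sum_bc_b(\partial_bu)^2=\Omega[\xi]$. Then
\[
 M[\xi,v]:=\sum_b\frac{(\partial_bv)^2}{c_b}-2\sum_{e=1}^n\xi_e\bigl(v_{F_e}-v_{F_{e-1}}\bigr)=\sum_b\frac{(\partial_bv-c_b\partial_bu)^2}{c_b}-\Omega[\xi].
\]
By Kirchhoff's law at the interior nodes there is a conjugate function $v$ with $\partial_bv=c_b\partial_bu$ for all $b$. Hence $\min_vM[\xi,v]=-\Omega[\xi]$.

The form does not change if a constant is added to $v$, so we fix $v_{F_n}=0$ and regard the other faces as interior nodes. The dual graph is connected, so the interior block is positive definite. The links of $M$ are links of the dual graph and links from a terminal to an adjacent face. Thus $M$ is a planar network of index zero with response $-\Omega$. Its only positive links join $e$ to $F_{e-1}$ for $e=2,\dots,n$, and Lemma~\ref{lem:sign}\,(2) applies.
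\end{proof}

\begin{proposition}\label{prp:planar}
Every symmetric $n\times n$ matrix $\Lambda$ is the response of a scalar planar network of index $n-1$.
\end{proposition}

\begin{proof}
After changing the diagonal we may assume that $\Lambda$ is negative definite. Take a scalar planar network of index zero with $2n$ terminals and response
\[
 \begin{pmatrix}\Omega_1&B^{\mathsf T}\\B&\Omega_2\end{pmatrix}\in\ms O_{2n},
\]
written in $n\times n$ blocks. Then $\Omega_2\in\ms O_n$, and $B$ is invertible since $\pm\det B$ is a circular minor. For small $\delta>0$ the matrix
\[
 P:=-\delta B(\Lambda-\delta\Omega_1)^{-1}B^{\mathsf T}
\]
is positive definite, and $\Omega_2-P\in\ms O_n$. By Lemma~\ref{lem:dual}, $P-\Omega_2$ is the response of a scalar planar network of index $n-1$.

Glue the mirror image of this network to the last $n$ terminals of the first one, and declare these terminals interior. The result is scalar and planar. Eliminating the interior nodes of the two parts leaves the matrix $\bigl(\begin{smallmatrix}\Omega_1&B^{\mathsf T}\\B&P\end{smallmatrix}\bigr)$. Since $P>0$, the total index is $n-1$. The response is $\Omega_1-B^{\mathsf T}P^{-1}B=\Lambda/\delta$, and it remains to multiply the network by $\delta$.
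\end{proof}

%----------------------------------------------------------------------
\section{The least number of escaping eigenvalues}\label{sec:lower}
%----------------------------------------------------------------------

Throughout this section $H_\eps$ is a scalar family approximating $H$. We write $u(1)\in\C^n$ for the vector of the means of $u$ over the free ends. For $\lambda=-k^2<\inf\spec H$ with $k\ge0$, and $x\in\R^n$, let $u_x$ be the solution of
\begin{equation}\label{eq:source}
 (\qf h_\eps-\lambda)(v,u_x)=\ip{v(1)}x\qquad\text{for all }v\in\Sob(X_\eps).
\end{equation}

\begin{lemma}\label{lem:green}
As $\eps\to0$, we have $\|u_x\|\le C|x|$ and $u_x(1)\to\Gr x$, where
\[
 \Gr:=\frac{\tanh k}k+\frac{\Gamma(m(\lambda))}{\cosh^2k},
\]
the first term being $1$ if $k=0$.
\end{lemma}

\begin{proof}
Let $\theta$ be smooth on $[0,1]$, zero near $0$, with $\theta'(1)=1$. Then
\[
 u_x=J(\theta x)+(H_\eps-\lambda)^{-1}J\bigl((\theta''+\lambda\theta)x\bigr).
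\]
The analogous formula gives the solution $f_x$ of the same problem on the graph, so $\|u_x-Jf_x\|\to0$. On each edge, $J^*u_x-f_x$ is a multiple of $\cosh k(1-s)$. Hence $u_x(1)\to f_x(1)$. Finally,
\[
 f_x(s)=\frac{\sinh ks}{k\cosh k}\,x+\frac{\cosh k(1-s)}{\cosh^2k}\,\Gamma(m(\lambda))x.\qedhere
\]
\end{proof}

\subsection{Obstructions from nodal domains}
The real solutions $u$ used below are continuous in the interior of $X_\eps$ and up to the open free ends. Their \emph{nodal domains} are the components of $\{u\ne0\}$ in this set. If $D$ is one of them, then $u1_D\in\Sob(X_\eps)$ and $\de(u1_D)=1_D\de u$. On a planar star, two different nodal domains cannot contain interlacing pairs of boundary points.

\begin{lemma}\label{lem:zero}
If no eigenvalue escapes, then $H$ is positivity preserving. On a planar star it is circularly positive.
\end{lemma}

\begin{proof}
Let $\lambda<\min\{0,\inf\spec H\}$. For small $\eps$ we have $H_\eps-\lambda>0$, so $(H_\eps-\lambda)^{-1}$ preserves positivity. So do $J$ and $J^*$, and hence $(H-\lambda)^{-1}$. This is the first claim.

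On a planar star it suffices to show that the circular minors of $\Gr$ are non-negative. Suppose not, and let $\det(\Gr_{p_iq_j})_{i,j=1}^r$ be a negative one of least size. Its minors of size $r-1$ are circular, hence non-negative, and those complementary to a given column do not all vanish. Let $x$ be the vector supported on $q_1,\dots,q_r$ with $(\Gr x)_{p_i}=(-1)^i$. By Cramer's rule $(-1)^jx_{q_j}<0$ for all $j$.

By Lemma~\ref{lem:green}, for small $\eps$ the free end $p_i$ meets a nodal domain $D_i$ of $u_x$ of sign $(-1)^i$. Insert $v=u_x1_{D_i}$ in~\eqref{eq:source}. The left-hand side equals $(\qf h_\eps-\lambda)(v)>0$. So $D_i$ meets a free end $q_{j(i)}$ at which $x$ has the sign $(-1)^i$, that is, $j(i)\not\equiv i$ modulo $2$. In particular $j(i)\ne j(i+1)$. Since $D_i$ and $D_{i+1}$ are disjoint, planarity forces $j(i)<j(i+1)$. Therefore $j(i)=i$ for all $i$, a contradiction.
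\end{proof}

For $\delta$-couplings with signs we can compute $\nu(H)$ explicitly.

\begin{proposition}\label{prp:signed}
Let $\varsigma\in\{\pm1\}^n$ have $2j$ cyclic sign changes, and let $H$ be a coupling with $\ms G=\C\varsigma$ and $\Lambda=q\in\R$. Then $\nu(H)=j$ on a planar star.
\end{proposition}

\begin{proof}
We may assume that $\varsigma$ has a positive entry. Take an interior node $o$, and one node $y$ for each of the $j$ maximal cyclic blocks of negative entries. The form
\[
 \sum_{\varsigma_e=1}(\xi_e-\xi_o)^2+\sum_y\Bigl((\xi_y+\xi_o)^2+\sum_{e\text{ in the block }y}(\xi_e-\xi_y)^2\Bigr)
\]
is a planar network of index zero with $j$ positive links. Its response $\Lambda_1\ge0$ has the kernel $\C\varsigma$. Apply Lemma~\ref{lem:sign}\,(2), Proposition~\ref{prp:lift} and Lemma~\ref{lem:diag} to $t\Lambda_1+q$ with $t\to\infty$. This gives $\nu(H)\le j$.

Conversely, let $j\ge1$ and suppose that at most $\nu$ eigenvalues escape. The ground state of $H$ is simple and has the form $\phi(s)\varsigma$ with $\phi>0$. It is approximated by a real eigenfunction $u$ of $H_\eps$, whose eigenvalue is simple and has at most $\nu$ eigenvalues below it. By Courant's argument, $u$ has at most $\nu+1$ nodal domains.

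On each edge, $J^*u$ solves the eigenvalue equation with a Neumann condition at $s=1$. Hence $u(1)\to\phi(1)\varsigma$, and there are $2j$ points on the free ends at which $u$ alternates in sign. The nodal domains partition these points into non-crossing classes, each of one sign. Some class is a cyclic interval, and thus a single point. Removing this point and one of its neighbours, we see by induction that there are at least $j+1$ classes. So $\nu\ge j$.
\end{proof}

\subsection{The worst planar couplings}
We quote the following bound, in which eigenvalues are counted with multiplicity, starting from $k=1$. The case $k=2$ goes back to~\cite{Ch,Na}, the case $k=3$ is in~\cite{HHN}, and the general case is~\cite[Thm.~1.3]{CLZ}, where the bound is also shown to be sharp.

\begin{theorem}[Chen, Long, Zhang]\label{thm:clz}
The $k$-th eigenvalue of a Schr\"odinger operator with a smooth real potential on a smooth Riemannian two-sphere has multiplicity at most $\max\{k,3\}$.
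\end{theorem}

\begin{proposition}\label{prp:worst}
On a planar star with $n\ge4$ there is a real Robin coupling with $\nu(H)\ge n-1$.
\end{proposition}

\begin{proof}
The idea is to close up the star to a sphere by a network of index zero which cancels its response exactly.

\emph{Step 1: the coupling.} The set of $\Omega\in\ms O_n$ with $-1<\Omega<0$ is open and non-empty. Each of its points is the response of a scalar planar network of index zero. There are countably many underlying graphs, and for each of them the response depends smoothly on the entries of $M$. By Sard's theorem, some $\Omega_0$ in this set is attained at a regular point. Hence there are a closed ball $\ms B$ of real symmetric matrices, with centre $\Omega_0$ and radius $\varrho>0$, and a continuous family $M(\Omega)$, $\Omega\in\ms B$, of such networks on one fixed graph, where $M(\Omega)$ has response $\Omega$.

Let $H$ be the Robin coupling $\Lambda:=(-\Omega_0^{-1}-1)^{-1}>0$. Then $\inf\spec H>0$, and for $\lambda=0$ we have $\Gr=1+\Lambda^{-1}=-\Omega_0^{-1}$. Suppose that $H_\eps$ approximates $H$ with at most $\nu$ escaping eigenvalues.

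\emph{Step 2: equipotential ends.} Let $\ms D\subset\Sob(X_\eps)$ consist of the functions which are constant on each free end, and $\ms D_0$ of those which vanish there. Suppose that $u\in\ms D$ satisfies
\begin{equation}\label{eq:source.D}
 \qf h_\eps(v,u)=\ip{v(1)}x\qquad\text{for all }v\in\ms D.
\end{equation}
On the outer cylinders, $u^\perp:=u-JJ^*u$ is a sum of transverse modes with coefficients proportional to $\sinh k_j(1-s)$, where $k_j\ge c/\eps$. So on $\{s>1/2\}$ the norms of $u^\perp$ and $\partial_su^\perp$ are $\err(1)\|u\|$. Let $\theta(s)$ be smooth, zero for $s\le1/2$ and one near $s=1$. Then $u-\theta u^\perp-u_x\in\dom H_\eps$, and $H_\eps$ maps this function to $2\theta'\partial_su^\perp+\theta''u^\perp$. Since $H_\eps^{-1}$ is uniformly bounded,
\[
 \|u-u_x\|=\err(1)\|u\|.
\]
Taking $x=0$, we see that $\qf h_\eps$ is non-degenerate on $\ms D$. By the Fredholm alternative, \eqref{eq:source.D} is uniquely solvable. As $J^*(u-u_x)$ is constant on each edge, the matrix $\Gr_\eps\colon x\mapsto u(1)$ converges to $\Gr$. The solutions of~\eqref{eq:source.D} therefore span an $\qf h_\eps$-orthogonal complement of $\ms D_0$ in $\ms D$.

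We now fix a small $\eps$. Let $y(u)$ be the vector of the coefficients of $u$ along a real orthonormal basis of the negative spectral subspace of $H_\eps$; it has at most $\nu$ components. We have:
\begin{enumerate}
\item $\qf h_\eps$ is non-degenerate on $\ms D_0$, and its Schur complement in the variable $u(1)$ is a matrix $L$ with $\|L+\Omega_0\|<\varrho/2$, namely $L=\Gr_\eps^{-1}$;
\item $\qf h_\eps+t|y|^2$ is coercive on $\Sob(X_\eps)$ for large $t$.
\end{enumerate}
Both properties persist, with the same $y$ and a slightly different $L$, under perturbations of $Q_\eps$ which are small in $\Lsqr$, because $\Sob\subset\mathsf L_4$ in two dimensions. So we may assume that $Q_\eps$ is smooth and compactly supported in the interior of $X_\eps$.

\emph{Step 3: the sphere.} Prolong the strips by the rectangles $U_e:=[1,2]\times\eps Y_e$, and extend the resulting disc to a smooth Riemannian sphere $\Sigma$. Draw the graph of $M(\Omega)$ in the complementary disc, with the $U_e$ as terminal islands. Let $\chi$, $W$ and $\psi_\delta$ be as in Section~\ref{sec:lift}, with $\chi$ and $W$ supported away from $X_\eps$. Let $0\le\psi'_\delta\le1$ be smooth, equal to one on $X_\eps$ and supported within distance $\delta$ of it. Put
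\begin{align*}
 \qf a(g)&:=\qf h_\eps(g|_{X_\eps})+\int_\Sigma\bigl(\chi|\de g|^2+W|g|^2\bigr),\\
 \qf r_\delta(g)&:=\int_\Sigma\bigl(\delta^{-1}\psi_\delta+\delta+\eps^{-1}(\psi'_\delta-1_{X_\eps})\bigr)|\de g|^2.
\end{align*}
Recall that $\qf h_\eps$ contains the normalising factor $\eps^{-1}$. Thus $\qf a+\qf r_\delta$ has the form $\int_\Sigma(\rho|\de g|^2+V|g|^2)$ with smooth $\rho>0$ and $V$. The substitution $u=\sqrt\rho\,g$ turns it into the form of a smooth Schr\"odinger operator on $\Sigma$ with the same index and nullity.

Let $\zeta g$ consist of the island means $\xi$ and of $y(g|_{X_\eps})$. Then $\zeta(\ms C)$ is the whole space, and by (2) we have $\qf a+t(\qf s+|\zeta|^2)\ge0$ for large $t$, locally uniformly in $M$. For small $\delta$ the form $\qf a+\qf r_\delta$ is therefore coercive on $\ker\zeta$. So it has the same index and nullity as the real symmetric matrix $R_\delta(\Omega)$ obtained by minimising it with $\zeta g$ prescribed. By Lemma~\ref{lem:contrast} and~\eqref{eq:links}, $R_\delta(\Omega)$ converges to the matrix given by
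\[
 R_0(\Omega)[\xi,y]=M(\Omega)[\xi]+\min\bigl\{\qf h_\eps(u):u\in\ms D,\ u(1)=(\xi_1,\dots,\xi_n),\ y(u)=y\bigr\}.
\]
Being an infimum of affine functions, $R_\delta[\xi,y]$ is concave in the entries of $M$. Hence it is continuous in $\Omega$, and the convergence is uniform on $\ms B$.

By (1), the block of $R_0(\Omega)$ belonging to the non-terminal variables is invertible and has index at most $\nu$, and its Schur complement is $\Omega+L$. For small $\delta$ the corresponding block of $R_\delta(\Omega)$ has the same two properties, and its Schur complement $F(\Omega)$ satisfies $\|F(\Omega)-(\Omega-\Omega_0)\|<\varrho$. So $\Omega\mapsto\Omega-F(\Omega)$ maps $\ms B$ continuously into itself. By Brouwer's theorem, $F(\Omega)=0$ for some $\Omega\in\ms B$.

For this $\Omega$, the Schr\"odinger operator on $\Sigma$ has an $n$-dimensional kernel and at most $\nu$ negative eigenvalues. Theorem~\ref{thm:clz} gives $n\le\max\{\nu+1,3\}$, that is, $\nu\ge n-1$.
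\end{proof}

We can now prove our second main result.

\begin{theorem}\label{thm:main}
Let $H$ be a real coupling at a vertex of degree $n\ge2$.
\begin{enumerate}
\item If $d\ge3$, then $\nu(H)=0$ if $H$ is positivity preserving, and $\nu(H)=1$ otherwise.
\item On a planar star, $\nu(H)=0$ if and only if $H$ is circularly positive.
\item If $d=2$, then $\nu(H)\le n-1$, and $\nu(H)\le1$ for $n=3$. On a planar star these bounds are optimal: the maximum of $\nu(H)$ over all real couplings is $n-1$ for $n\ne3$, and $1$ for $n=3$.
\end{enumerate}
All the upper bounds are achieved with $\ell=0$ and smooth potentials supported in the given junction.
\end{theorem}

\begin{proof}
For the upper bounds it suffices, by Proposition~\ref{prp:lift} and Lemma~\ref{lem:diag}, to realise the matrices $\Lambda^{(t)}=t-t^2\Gamma(t)$, for large $t$, by scalar networks of the required index, planar if $d=2$. If $H$ is positivity preserving, then $\Lambda^{(t)}$ is itself a scalar network without interior nodes. If $H$ is circularly positive, then Theorem~\ref{thm:cim} applies to $\Lambda^{(t)}$ after a change of its diagonal. The other upper bounds come from Lemma~\ref{lem:sign}\,(1) and Proposition~\ref{prp:planar}.

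The lower bounds in (1) and (2) follow from Lemma~\ref{lem:zero}. Those in (3) follow from Proposition~\ref{prp:signed} for $n\le3$, and from Proposition~\ref{prp:worst} for $n\ge4$.
\end{proof}

\begin{remark}
For the $\delta'_{\mathrm s}$-coupling with $\beta\ge0$, the off-diagonal entries of $\Gamma(t)$ are negative. By Lemma~\ref{lem:zero}, no choice of scalar potentials removes the escaping eigenvalue in Theorem~\ref{thm:delta}. In this respect the approximation of~\cite{EP09} is optimal for every $\beta$. By Theorem~\ref{thm:magnetic}, the eigenvalue can be avoided if a magnetic field is allowed.
\end{remark}

\begin{remark}
We do not give a formula for $\nu(H)$ for every individual coupling on a planar star, nor the maximum of $\nu(H)$ on surfaces of other topological types. Because of the diagonal argument in Lemma~\ref{lem:diag}, Theorems~\ref{thm:magnetic} and~\ref{thm:main} come without a rate of convergence.
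\end{remark}

\end{document}
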